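\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{xrem}{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\eps{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The Bernstein estimate for nonnested splines]
{A short proof of the Bernstein estimate for nonnested 2-d splines}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Bernstein type estimate of Lind and Petrushev compares the Besov seminorms
of two splines of maximum smoothness on unrelated partitions into rings.
A short proof is given, for all degrees and the full range of parameters.
The two splines are restricted to lines, where their knots are matched in pairs.
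The resulting error is a norm of their difference weighted by the distance to the vertices,
and it is bounded by means of a Hardy type inequality.
The limiting estimate in $BV$ follows from the same argument.
\end{abstract}

\maketitle

\section{Introduction}

Inverse theorems in nonlinear spline approximation rest on Bernstein estimates.
In two variables these are delicate when the partitions are not nested,
because two regular partitions can intersect in very thin sets.
Lind and Petrushev \cite{LP} found a form of the estimate that remains true in this situation.
The purpose of this article is to give a short and elementary proof of their theorem.

\subsection*{Setting and approximation tool}

Let $\Omega$ be the plane or a compact polygonal domain.
The class $\cS(n,k)$ consists of the $C^{k-2}$ functions on $\Omega$ that are piecewise polynomial
of degree $<k$ over at most $n$ rings.
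Roughly, a ring is a regular convex polygon from which another one may have been removed,
with no narrow passages left; see \S\ref{subsec:setting}.
Let $0<p<\infty$, $0<s/2<k-1+1/p$, $1/\tau=s/2+1/p$, and $\lambda:=\min\{\tau,1\}$.
The main theorem of \cite{LP} asserts that
\begin{equation}\label{intro-main}
|S_1|_{B^{s,k}_\tau}^\lambda \le |S_2|_{B^{s,k}_\tau}^\lambda
+ cn^{\lambda s/2}\|S_1-S_2\|_{L^p}^\lambda,
\quad S_1,S_2\in\cS(n,k).
\end{equation}

\subsection*{Motivation}

The seminorm of $S_1-S_2$ itself admits no bound by $cn^{s/2}\|S_1-S_2\|_{L^p}$
\cite[Example 3.2]{LP}, so (\ref{intro-main}) does not come from the triangle inequality.
The coefficient $1$ in front of $|S_2|^\lambda_{B^{s,k}_\tau}$ is also essential,
since the estimate is iterated in the proof of the inverse theorem.
The only earlier proof that we know is the one in \cite{LP}.
It requires long geometric constructions, which are recalled in \S\ref{subsec:d2}.

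We replace these constructions by a single weight.
Let $\rho(x)$ be the distance from $x$ to the set of vertices of the two partitions.
We prove the two inequalities
\begin{align}
|S_1|_{B^{s,k}_\tau}^\lambda
&\le |S_2|_{B^{s,k}_\tau}^\lambda + c\|\rho^{-s}(S_1-S_2)\|_{L^\tau}^\lambda,
\label{intro-compare}\\
\|\rho^{-s}(S_1-S_2)\|_{L^\tau} &\le cn^{s/2}\|S_1-S_2\|_{L^p}.
\label{intro-Hardy}
\end{align}
The first is essentially univariate.
On a line, the contribution of an isolated simple knot to the $L^\tau$-norm of a $k$th difference
depends on the jump of the leading coefficient, but not on the position of the knot.
Hence two nearby knots can be compared without looking at the gap between them.
The second inequality reduces to an estimate for polynomials on convex sets.
That estimate is affine invariant, so thin sets need no special treatment.
Piecewise constants and smooth splines are handled together, and no result of \cite{LP} is used.

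\smallskip

\noindent
{\em Useful notation.}
We write $|G|$, $d(G)$, $\overline G$, and $\partial G$ for the measure, diameter, closure,
and boundary of a set $G$, and $B(x,r)$ for an open disc.
The polynomials of degree $<k$, in one or two variables, form the space $\Pi_k$.
As usual, $u_+^{k-1}$ equals $u^{k-1}$ for $u>0$ and $0$ otherwise.
The letter $c$ denotes a positive constant whose value may change from line to line.

\section{Background}

\subsection{Besov spaces}

For $k\ge1$ put
$$
\Delta_h^kf(x):=\sum_{i=0}^k(-1)^{k-i}\binom{k}{i}f(x+ih)
\quad\hbox{if } [x,x+kh]\subset\Omega,
$$
and $\Delta_h^kf(x):=0$ otherwise.
The same convention applies to functions on an interval.
With $\omega_k(f,t)_\tau:=\sup_{|h|\le t}\|\Delta_h^kf\|_{L^\tau(\Omega)}$,
the space $B^{s,k}_\tau$ consists of those $f\in L^\tau(\Omega)$ for which
$$
|f|_{B^{s,k}_\tau}:=\Big(\int_0^\infty\omega_k(f,t)_\tau^\tau\,t^{-s\tau-1}\,dt\Big)^{1/\tau}<\infty.
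$$

Throughout, $\lambda:=\min\{\tau,1\}$, so that $\|\cdot\|_{L^\tau}^\lambda$ is subadditive.
For nonnegative functions $X,Y,Z$ on any measure space,
Minkowski's inequality in $L^{\tau/\lambda}$ gives
\begin{equation}\label{Mink}
X^\lambda\le Y^\lambda+Z^\lambda \ \hbox{ a.e.}
\quad\Longrightarrow\quad
\|X\|_{L^\tau}^\lambda\le\|Y\|_{L^\tau}^\lambda+\|Z\|_{L^\tau}^\lambda.
\end{equation}
This allows us to sum and integrate inequalities without losing the coefficient $1$.

\subsection{Spline approximation in dimension $d=1$}

For free knot splines on the line, matching Jackson and Bernstein estimates
are due to Petrushev \cite{P}.
There the difference of two splines with $n$ knots has at most $2n$ knots,
so it suffices to estimate one spline at a time.
We shall need a different univariate statement, Lemma~\ref{lem:1d},
which compares two splines and does not involve the number of knots.

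\subsection{Spline approximation in dimension $d=2$}\label{subsec:d2}

Dyadic rings were used in \cite{CDPX}, and splines on nested triangulations
are studied in \cite{DP,KP}.
In the nonnested case, the proof in \cite{LP} cuts the intersections of rings into
thin trapezoids and regular remainders.
For $k\ge2$ the partitions are first refined, by means of trees of subrings,
until every ring has a bounded number of neighbors.
The differences of $S_1$ and $S_2$ are then compared in a series of cases,
according to their position relative to the trapezoids.

Two ideas of \cite{LP} are retained here.
One is to compare a difference of $S_1$ with a shifted difference of $S_2$;
our matching of knots is a form of it.
The other is to count intersecting pairs by assigning each pair to its smaller member,
which is also standard for families of low density in computational geometry \cite{BKSV}.
From that subject we borrow the farthest point ordering of Gonzalez \cite{G};
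see also \cite{EHS}.
The function $\rho$ is akin to the local feature size used in mesh generation \cite{R}.

\section{Nonlinear approximation from splines of maximum smoothness}

\subsection{Setting}\label{subsec:setting}

We work with the classes introduced in \cite[\S\S3.1, 4.1]{LP}, taking rings to be closed.
The {\em structural constants} $N_0$, $c_0\ge1$, and $0<\beta\le\pi/3$ are fixed.

\begin{defn}\label{def-ring}
A compact convex polygon is {\em regular} if it has at most $N_0$ edges,
contains a disc of radius $r>0$, and is contained in a disc of radius $c_0r$.
A {\em ring} is a set $R=\overline{Q_1\setminus Q_2}$,
where $Q_1$ is a regular polygon and $Q_2\subset Q_1$ is a regular polygon or is empty,
subject to the following condition.
Every edge of $R$ splits into at most two segments,
each of which is the base of a triangle in $R$ with both base angles equal to $\beta$.
\end{defn}

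Let $k\ge1$.
A function $S$ on $\Omega$ belongs to $\cS(n,k)$ if $S\in C^{k-2}(\Omega)$
(no condition when $k=1$) and there are at most $n$ rings with disjoint interiors
such that $S$ is in $\Pi_k$ on the interior of each, and:
\begin{itemize}
\item if $\Omega$ is a compact polygonal domain, the union of the rings is $\Omega$;
\item if $\Omega=\R^2$, their union is a ring, outside of which $S=0$.
\end{itemize}
We fix $n_0\ge1$ such that $\cS(n_0,k)\ne\emptyset$, and for $n\ge n_0$ we set
$$
S_n^k(f)_p:=\inf_{S\in\cS(n,k)}\|f-S\|_{L^p}.
$$

\subsection{Bernstein and inverse estimates}

The following is \cite[Theorem 4.2]{LP}; the case $k=1$ is \cite[Theorem 3.3]{LP}.

\begin{thm}\label{thm:main}
Suppose $0<p<\infty$, $k\ge1$, $0<s/2<k-1+1/p$, and $1/\tau=s/2+1/p$.
If $n\ge n_0$ and $S_1,S_2\in\cS(n,k)$, then
\begin{align*}
|S_1|_{B^{s,k}_\tau}&\le|S_2|_{B^{s,k}_\tau}+cn^{s/2}\|S_1-S_2\|_{L^p}
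&&\hbox{for }\tau\ge1,\\
|S_1|_{B^{s,k}_\tau}^\tau&\le|S_2|_{B^{s,k}_\tau}^\tau+cn^{\tau s/2}\|S_1-S_2\|_{L^p}^\tau
&&\hbox{for }\tau<1.
\end{align*}
The constant $c$ depends only on $s,p,k,N_0,c_0$, and $\beta$.
\end{thm}

Taking $S_2=0$ shows, in particular, that these seminorms are finite.
We also obtain the endpoint result \cite[Theorem 3.4]{LP}, whose proof is omitted there.
Here $|S|_{BV}$ is the total variation of $\nabla S$ in the interior of $\Omega$.

\begin{thm}\label{thm:BV}
There is a constant $c=c(N_0,c_0,\beta)$ such that
$$
|S_1|_{BV}\le|S_2|_{BV}+cn^{1/2}\|S_1-S_2\|_{L^2},
\quad S_1,S_2\in\cS(n,1),\ n\ge n_0.
$$
\end{thm}

For completeness we recall how Theorem~\ref{thm:main} yields the inverse estimate
\cite[Corollary 4.3]{LP} for
$K(f,t):=\inf_{g\in B^{s,k}_\tau}\{\|f-g\|_{L^p}+t|g|_{B^{s,k}_\tau}\}$.

\begin{cor}
With the parameters of Theorem~\ref{thm:main}, every $f\in L^p(\Omega)$ satisfies
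$$
K(f,n^{-s/2})\le cn^{-s/2}\Big(\|f\|_{L^p}^\lambda
+\sum_{\ell=n_0}^n\frac1\ell\big[\ell^{s/2}S_\ell^k(f)_p\big]^\lambda\Big)^{1/\lambda},
\quad n\ge n_0,
$$
where $c$ may now depend on $n_0$ as well.
\end{cor}

\begin{proof}
Let $n_j:=2^jn_0$, $E_j:=S^k_{n_j}(f)_p$, and $n_m\le n<2n_m$.
For $0\le j\le m$ choose $S^{(j)}\in\cS(n_j,k)$ with $\|f-S^{(j)}\|_{L^p}\le E_j+\eps$,
and put $S^{(-1)}:=0$.
Apply Theorem~\ref{thm:main} to the pairs $S^{(j)},S^{(j-1)}$ and add.
Using $g=S^{(m)}$ in the definition of $K$ and letting $\eps\to0$, we get
$$
K(f,n^{-s/2})^\lambda\le cn^{-\lambda s/2}
\Big(\|f\|_{L^p}^\lambda+\sum_{j=1}^m\big[n_j^{s/2}E_j\big]^\lambda\Big).
$$
By monotonicity, the $j$th term is at most
$c\sum_{n_{j-1}<\ell\le n_j}\ell^{-1}[\ell^{s/2}S_\ell^k(f)_p]^\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $S_1,S_2\in\cS(n,k)$ and set
$$
F:=S_1-S_2,\qquad \mu:=k-1+1/\tau.
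$$
The hypothesis $s/2<k-1+1/p$ says exactly that $s<\mu$.

Let $\cR_j$ be the family of rings of $S_j$.
If $\Omega=\R^2$ and the union of these rings is $\overline{\Lambda_1\setminus\Lambda_2}$,
we add to $\cR_j$ the sets $\overline{\R^2\setminus\Lambda_1}$ and $\Lambda_2$ (if nonempty),
inside which $S_j=0$.
The members of $\cR_j$ will be called {\em tiles}.
There are at most $n+2$ of them, they cover $\Omega$, their interiors are disjoint,
and each is the closure of its interior.
The next lemma contains all that we need from Definition~\ref{def-ring}.

\begin{lem}\label{lem:tiles}
Let $N:=12N_0$ and $\gamma:=\min\{\sin\beta,1/(2c_0)\}$. Every tile $R$ has the following properties.

$(a)$ $R$ is the union of at most $N$ closed convex sets with disjoint interiors,
which we call its pieces.

$(b)$ $\partial R$ is a finite union of segments whose end points form a set $V(R)$
with $\#V(R)\le N$.
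For each $x\in\partial R\setminus V(R)$, the tile contains a half-disc
with center $x$ and radius $\gamma\dist(x,V(R))$.
\end{lem}

\begin{proof}
(a) If $Q$ is the intersection of half-planes $H_1,\dots,H_m$, then $\R^2\setminus Q$ is
the disjoint union of the convex sets $(H_1\cap\dots\cap H_{i-1})\setminus H_i$.
For a ring, take $Q=Q_2$ and intersect these sets with $Q_1$.
For the unbounded tile, take $Q=\Lambda_1$. Then pass to closures.

(b) Consider a triangle whose angles at the base $[v,w]$ have sines $\ge\gamma$.
A point $x\in[v,w]$ is at distance $\ge\gamma\min\{|x-v|,|x-w|\}$ from the lines through
the other two sides.
Hence the triangle contains a half-disc of this radius centered at $x$.
It remains to split $\partial R$ into at most $6N_0$ bases of such triangles lying in $R$.

A ring has at most $3N_0$ edges, since an edge of $Q_1$ gives rise to at most two of them
and an edge of $Q_2$ to at most one. So Definition~\ref{def-ring} provides the triangles.
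For $\Lambda_2$, join each edge to the center of the disc of radius $r$ from the definition of regularity.
The resulting triangle has height $\ge r$ and sides $\le2c_0r$, so its base angles have sines $\ge1/(2c_0)$.
The unbounded tile contains an entire half-plane along each of its edges.
\end{proof}

We can now define the weight:
$$
V:=\bigcup_{R\in\cR_1\cup\cR_2}V(R),\qquad \rho(x):=\dist(x,V).
$$
Note that $\#V\le cn$.

\subsection*{Comparison on lines}

Let $I\subset\R$ be a closed interval, possibly unbounded,
and let $r:I\to(0,\infty)$ satisfy $|r(u)-r(v)|\le|u-v|$.
We call $g:I\to\R$ an {\em $r$-spline} if it has a finite set of knots with two properties.
First, $g$ is in $\Pi_k$ on each interval free of knots.
Second, for every knot $\xi$ the interval $(\xi-r(\xi),\xi+r(\xi))$ lies in $I$,
contains no other knot, and on it
$$
g(u)=P(u)+a(u-\xi)_+^{k-1},\quad u\ne\xi,
$$
for some $P\in\Pi_k$ and $a\in\R$.

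\begin{lem}\label{lem:1d}
Let $g_1,g_2$ be $r$-splines on $I$, let $h>0$, and put $w:=\min\{1,h/r\}^\mu$. Then
$$
\|\Delta_h^kg_1\|_{L^\tau(I)}^\lambda
\le\|\Delta_h^kg_2\|_{L^\tau(I)}^\lambda+c\|(g_1-g_2)w\|_{L^\tau(I)}^\lambda,
$$
where $c$ depends only on $k$ and $\tau$.
\end{lem}

\begin{proof}
Write $g:=g_1-g_2$. For a knot $\xi$ of $g_1$ let
$$
\delta=\delta_\xi:=r(\xi)/6,\qquad I_\xi:=(\xi-2\delta,\xi+2\delta).
$$
These intervals are disjoint, since distinct knots of $g_1$ satisfy
$|\xi-\xi'|\ge\max\{r(\xi),r(\xi')\}$.
Call $\xi$ {\em isolated} if $\delta_\xi\ge kh$.

{\em Near an isolated knot $\xi$.}
By translation and scaling, the function $\Delta_h^k(\cdot-\eta)_+^{k-1}$ on $\R$
vanishes outside $[\eta-kh,\eta]$ and has $L^\tau$-norm $\kappa h^\mu$,
where $\kappa=\kappa(k,\tau)$ does not depend on $\eta$.
On $(\xi-6\delta,\xi+6\delta)$ we have $g_1=P_1+a_1(\cdot-\xi)_+^{k-1}$.
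As $kh\le\delta$, it follows that
\begin{equation}\label{a1}
\|\Delta_h^kg_1\|_{L^\tau(I_\xi)}=\kappa h^\mu|a_1|.
\end{equation}
If $g_2$ has a knot $\eta$ with $|\eta-\xi|<\delta$, then $r(\eta)>5\delta$.
Hence $g_2=P_2+a_2(\cdot-\eta)_+^{k-1}$ on $(\xi-4\delta,\xi+4\delta)$,
and $[\eta-kh,\eta]\subset I_\xi$.
If there is no such knot, put $\eta:=\xi$ and $a_2:=0$. In both cases
\begin{equation}\label{a2}
\|\Delta_h^kg_2\|_{L^\tau(I_\xi)}\ge\kappa h^\mu|a_2|.
\end{equation}

Consider the open intervals of length $\delta$ immediately to the left of $\min\{\xi,\eta\}$
and to the right of $\max\{\xi,\eta\}$. They lie in $I_\xi$.
On each of them $g$ is a polynomial,
and the coefficients of $u^{k-1}$ in these two polynomials differ by $a_1-a_2$.
By scaling and equivalence of quasi-norms on $\Pi_k$, each coefficient is at most
$c\delta^{-\mu}\|g\|_{L^\tau(I_\xi)}$ in absolute value.
Since $r\le8\delta$ on $I_\xi$, we have $w\ge(h/(8\delta))^\mu$ there.
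Thus $h^\mu|a_1-a_2|\le c\|gw\|_{L^\tau(I_\xi)}$, and (\ref{a1})--(\ref{a2}) give
\begin{equation}\label{near}
\|\Delta_h^kg_1\|_{L^\tau(I_\xi)}^\lambda
\le\|\Delta_h^kg_2\|_{L^\tau(I_\xi)}^\lambda+c\|gw\|_{L^\tau(I_\xi)}^\lambda.
\end{equation}

{\em Elsewhere.}
Let $G$ be the set of all $u$ with $\Delta_h^kg_1(u)\ne0$ that belong to no $I_\xi$ with $\xi$ isolated.
If $u\in G$, then $[u,u+kh]$ lies in $I$ and contains a knot $\xi$ of $g_1$.
This knot is not isolated, for otherwise $u\in I_\xi$.
Therefore $r\le7kh$ and $w\ge(7k)^{-\mu}$ on $[u,u+kh]$, and so
$|\Delta_h^kg(u)|\le c\sum_{i=0}^k|(gw)(u+ih)|$. Consequently,
\begin{equation}\label{far}
\|\Delta_h^kg_1\|_{L^\tau(G)}^\lambda
\le\|\Delta_h^kg_2\|_{L^\tau(G)}^\lambda+c\|gw\|_{L^\tau(I)}^\lambda.
\end{equation}

The set $G$ and the intervals $I_\xi$ with $\xi$ isolated are pairwise disjoint,
and $\Delta_h^kg_1$ vanishes outside their union.
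The lemma follows from (\ref{near}), (\ref{far}), and (\ref{Mink}) for the counting measure.
\end{proof}

\begin{lem}\label{lem:2d}
For every $h\in\R^2\setminus\{0\}$,
\begin{equation}\label{2d}
\|\Delta_h^kS_1\|_{L^\tau(\Omega)}^\lambda
\le\|\Delta_h^kS_2\|_{L^\tau(\Omega)}^\lambda
+c\big\|F\min\{1,|h|/\rho\}^\mu\big\|_{L^\tau(\Omega)}^\lambda.
\end{equation}
\end{lem}

\begin{proof}
Let $L$ be a line parallel to $h$ that misses $V$; only finitely many lines are excluded.
Such a line contains none of the segments in Lemma~\ref{lem:tiles}(b),
so it meets the boundaries of the tiles in finitely many points.
Let $I$ be a component of $L\cap\Omega$, parametrized by arc length in the direction of $h$.
We claim that $S_j|_I$ is an $r$-spline for $r:=\gamma\rho$.

Take as knots the points of $I$ that belong to two different tiles of $\cR_j$.
An interval free of knots stays in one tile, so $S_j$ is in $\Pi_k$ on it.
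A knot $\xi\in R\cap R'$ lies on the boundary of both tiles.
By Lemma~\ref{lem:tiles}(b), each of them contains a half-disc with center $\xi$ and radius $r(\xi)$.
These half-discs have disjoint interiors, so they are the two halves of $B(\xi,r(\xi))$.
Their common diameter lies in $\partial R$ and hence not on $L$.
Thus, within this disc, $L$ passes at $\xi$ from the interior of one tile to the interior of the other.
Since $S_j\in C^{k-2}$, the two polynomials on $L$ differ by a multiple of $(u-\xi)^{k-1}$.
This proves the claim.

A segment $[x,x+kh]\subset L$ is contained in $\Omega$ if and only if it is contained in one of the components $I$.
Apply Lemma~\ref{lem:1d} with step $|h|$ on each component,
and note that $w\le\gamma^{-\mu}\min\{1,|h|/\rho\}^\mu$.
Summing over the components and integrating over the lines by means of (\ref{Mink}) and Fubini's theorem,
we obtain (\ref{2d}).
\end{proof}

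\subsection*{The Hardy type inequality}

By a {\em cell} we mean a set $A_1\cap A_2$ of positive area,
where $A_j$ is a piece of a tile of $\cR_j$ and at least one of $A_1,A_2$ is bounded.
Let $\cU$ be the set of cells. They are compact and convex, with disjoint interiors.
The function $F$ is in $\Pi_k$ on the interior of each cell and vanishes a.e. outside their union.

\begin{lem}\label{lem:cells}
For any $t>0$, a disc of radius $2t$ meets at most $c$ cells of diameter $\ge t$.
Moreover, $\#\cU\le cn$.
\end{lem}

\begin{proof}
Suppose a piece $A$ of a tile $R$ meets $B(z,2t)$ and $d(A)\ge t$.
By convexity, $A$ contains a segment of length $t/2$ that starts in $B(z,2t)$.
Let $\eps:=t/(5N)$.
The discs $B(v,\eps)$, $v\in V(R)$, cover a part of this segment of length at most $2t/5$,
so the segment contains a point $y$ with $\dist(y,V(R))\ge\eps$.
Either $B(y,\eps/2)\subset R$, or $B(y,\eps/2)$ contains a point of $\partial R$,
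to which we apply Lemma~\ref{lem:tiles}(b).
In both cases $R\cap B(z,3t)$ contains a half-disc of radius $\gamma\eps/2$.
Comparing areas, we see that only $c$ tiles of each $\cR_j$ can occur in this way.
Hence $B(z,2t)$ meets at most $c$ pieces of diameter $\ge t$, which implies the first assertion.

Assign each cell $A_1\cap A_2$ to whichever of $A_1,A_2$ has the smaller diameter, breaking ties arbitrarily.
A piece of diameter $t$ lies in a disc of radius $2t$, so it receives at most $c$ cells.
There are at most $2N(n+2)$ pieces in all.
\end{proof}

\begin{lem}\label{lem:Hardy}
If $s>0$, $0<p<\infty$, and $1/\tau=s/2+1/p$, then
$$
\|\rho^{-s}F\|_{L^\tau(\Omega)}\le cn^{s/2}\|F\|_{L^p(\Omega)}.
$$
\end{lem}

\begin{proof}
We first find numbers $m_U$, $U\in\cU$, such that
\begin{equation}\label{mU}
\sum_{U\in\cU}m_U\le cn
\quad\hbox{and}\quad
|\{x\in U:\rho(x)<t\}|\le4\pi m_Ut^2,\quad t>0.
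\end{equation}
Enumerate $V$ as follows. Choose $v_1$ arbitrarily and set $t_1:=\infty$.
For $i\ge2$ let $v_i$ be a point of $V$ farthest from $\{v_1,\dots,v_{i-1}\}$,
and let $t_i$ be its distance from that set.
Then $t_1\ge t_2\ge\cdots$.
So for each $t>0$ the points $v_i$ with $t_i\ge t$ are at mutual distances $\ge t$,
and every point of $V$ is at distance $<t$ from one of them.

Say that $v_i$ and $U\in\cU$ are {\em linked} if
$$
\dist(v_i,U)<2\min\{t_i,d(U)\},
$$
and let $m_U$ be one plus the number of points linked to $U$.
By Lemma~\ref{lem:cells}, each $v_i$ is linked to at most $c$ cells with $d(U)\ge t_i$.
Each cell $U$ is linked to at most $c$ points with $t_i>d(U)$,
because these points are $d(U)$-separated and lie in a disc of radius $3d(U)$.
Hence $\sum_Um_U\le c(\#V+\#\cU)\le cn$.

If $t\le d(U)$, $x\in U$, and $\rho(x)<t$, then $|x-v_i|<2t$ for some $v_i$ with $t_i\ge t$,
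and this $v_i$ is linked to $U$.
So the set in (\ref{mU}) is covered by $m_U$ discs of radius $2t$.
If $t>d(U)$, then simply $|U|\le\pi t^2$. This proves (\ref{mU}).

Since $s\tau/2=1-\tau/p\in(0,1)$, we deduce that
\begin{equation}\label{int-rho}
\int_U\rho^{-s\tau}\,dx
\le s\tau\int_0^\infty\min\{4\pi m_Ut^2,|U|\}\,t^{-s\tau-1}\,dt
=c\,m_U^{1-\tau/p}|U|^{\tau/p}.
\end{equation}
Next we recall the standard inequality
\begin{equation}\label{Nik}
\|P\|_{L^\infty(U)}\le c(k,p)|U|^{-1/p}\|P\|_{L^p(U)},\quad P\in\Pi_k,
\end{equation}
valid for every compact convex $U$ of positive area.
Indeed, let $T\subset U$ be a triangle of largest area, and let $T'$ be the triangle
whose sides have the vertices of $T$ as midpoints.
Maximality forces $U\subset T'$, so $|U|\le4|T|$.
All such pairs $(T,T')$ are affinely equivalent, and therefore
$\|P\|_{L^\infty(T')}\le c|T|^{-1/p}\|P\|_{L^p(T)}$ by equivalence of quasi-norms on $\Pi_k$.

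Now (\ref{int-rho}), (\ref{Nik}), and H\"older's inequality give
$$
\int_\Omega|F|^\tau\rho^{-s\tau}\,dx
\le c\sum_{U\in\cU}m_U^{1-\tau/p}\|F\|_{L^p(U)}^\tau
\le c\Big(\sum_{U\in\cU}m_U\Big)^{1-\tau/p}\|F\|_{L^p(\Omega)}^\tau.
$$
By (\ref{mU}), the right side is at most $cn^{s\tau/2}\|F\|_{L^p(\Omega)}^\tau$.
\end{proof}

\subsection*{Completion of the proof}

Taking the supremum over $|h|\le t$ in (\ref{2d}), we get
$$
\omega_k(S_1,t)_\tau^\lambda\le\omega_k(S_2,t)_\tau^\lambda
+c\big\|F\min\{1,t/\rho\}^\mu\big\|_{L^\tau(\Omega)}^\lambda.
$$
Because $0<s<\mu$, for $x\notin V$ we have
$$
\int_0^\infty\min\{1,t/\rho(x)\}^{\mu\tau}\,t^{-s\tau-1}\,dt
=\Big(\frac1{(\mu-s)\tau}+\frac1{s\tau}\Big)\rho(x)^{-s\tau}.
$$
Hence (\ref{Mink}) for the measure $t^{-s\tau-1}dt$, together with Fubini's theorem,
yields (\ref{intro-compare}).
Lemma~\ref{lem:Hardy} is (\ref{intro-Hardy}).
The two inequalities combine to give (\ref{intro-main}), which is Theorem~\ref{thm:main}.
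\qed

\begin{xrem}
Maximum smoothness is used only in Lemma~\ref{lem:2d},
where it guarantees that each knot carries a single coefficient.
It cannot be dropped; see \cite[Example 4.4]{LP}.
\end{xrem}

\subsection{Proof of Theorem~\ref{thm:BV}}

Lemmas~\ref{lem:2d} and \ref{lem:Hardy} do not require $s<\mu$.
We use them with $k=1$, $p=2$, and $s=\tau=\mu=1$.
For a unit vector $\nu$ and $t>0$ they give
\begin{equation}\label{BV-dir}
t^{-1}\|\Delta^1_{t\nu}S_1\|_{L^1}
\le t^{-1}\|\Delta^1_{t\nu}S_2\|_{L^1}+cn^{1/2}\|S_1-S_2\|_{L^2}.
\end{equation}
Let $S\in\cS(n,1)$ have jumps $J_E$ across the interior edges $E$ of its partition,
with lengths $\ell(E)$ and unit normals $\nu_E$. Then
$$
|S|_{BV}=\sum_E|J_E|\,\ell(E),\qquad
\lim_{t\to0}t^{-1}\|\Delta^1_{t\nu}S\|_{L^1}=\sum_E|J_E|\,\ell(E)\,|\nu\cdot\nu_E|,
$$
since the neighborhoods of the vertices contribute only $O(t^2)$ to the norm.
The mean of $|\nu\cdot\nu_E|$ over the unit circle is $2/\pi$.
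Letting $t\to0$ in (\ref{BV-dir}) and averaging over $\nu$ proves the theorem.
\qed

\end{document}
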